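\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\form}[2]{(#1\,|\,#2)}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Elements of Surface Group Algebras Not Attaining Their Norm]{Elements of Surface Group Algebras Attaining Their Norm in No Finite-Dimensional Representation}
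\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L05; 22D25; 20F65}

\keywords{RFD, Surface groups, Irrational rotation algebra, Milnor--Wood inequality}

\begin{abstract}
By a theorem of Fritz, Netzer and Thom, every element of the group algebra of a free group attains its universal norm in a finite-dimensional representation. We prove that this fails for every closed hyperbolic surface group, even though the full $C^*$-algebras of these groups are RFD. In fact, in every genus $g\geq 2$ we find a positive element of the group algebra which attains its norm at exactly one state, and this state generates the $2\times 2$ matrices over a prescribed irrational rotation algebra. We then determine all compact 3-manifold groups, right-angled Artin groups and hyperbolic Coxeter groups for which the theorem of Fritz, Netzer and Thom holds.
\end{abstract}

\maketitle

\section{Introduction}

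A $C^*$-algebra is {\it residually finite-dimensional} (RFD) when the norm of each element is the supremum of its norms in finite-dimensional representations. When this supremum is a maximum, exact questions about the element become questions about matrices.

Choi \cite{C} proved that the full $C^*$-algebra of a free group is RFD, and Lubotzky and Shalom \cite{LS} proved the same for surface groups. Fournier-Facio and Willett \cite{FW} have recently added all finitely generated 3-manifold groups, limit groups and right-angled Artin groups on chordal graphs. For free groups more is true. Fritz, Netzer and Thom \cite{FNT} showed that every element of $\C\mathbb{F}_n$ attains its universal norm in a finite-dimensional representation, and they deduced an algorithm which computes the norm on $\Z\mathbb{F}_n$ exactly.

Courtney and Shulman \cite{CS} examined this phenomenon in arbitrary $C^*$-algebras. They proved that the elements attaining their norm in a finite-dimensional representation are dense precisely in the RFD algebras, and that every element does so precisely when all irreducible representations are finite-dimensional. So $C^*(G)$ contains elements that fail to do so unless $G$ is virtually abelian. This leaves open where the group algebra lies. Let us call $G$ {\it norm attaining} if each element of $\C G$ attains its universal norm in a finite-dimensional representation. Which groups are norm attaining?

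Failures are known for direct products of virtually free groups, where the question concerns Bell inequalities. We refer to \cite{Sl, CSt} and to the recent solutions \cite{Pa, Dou, Col} of the $I_{3322}$ problem. There are also elementary obstructions, given in Section \ref{section6}, in certain groups containing $\Z^2$. Neither kind applies to the fundamental group $\Gamma_g$ of the closed orientable surface of genus $g\geq 2$, which is the first case to consider after free groups. It is hyperbolic, and $C^*(\Gamma_g)$ is RFD and has the lifting property \cite{FW}. Moreover, by Scott's theorem \cite{Sc}, every finite piece of an action of $\Gamma_g$ on a set occurs in an action on a finite set. This is the analogue for permutations of the argument in \cite{FNT}.

We prove that $\Gamma_g$ is nevertheless not norm attaining. For each irrational $\alpha$, Theorem \ref{main} gives a positive $x\in\C\Gamma_g$ such that exactly one state of $C^*(\Gamma_g)$ takes the value $\|x\|$ at $x$. The GNS representation of this state has image $\mathbb{M}_2(A_\alpha)$, where $A_\alpha$ is the irrational rotation algebra. The element $\|x\|-x$ is a sum of hermitian squares, so this is a different matter from the Positivstellensatz for surface groups conjectured by Netzer and Thom \cite{NT}.

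In Section \ref{section3}, we build a representation of $\Gamma_2$ out of elliptic functions and an irrational translation. The underlying elliptic curve has two real circles. On the first the representation is unitary. On the second it preserves an indefinite form and is assembled from Fuchsian representations. A Cauchy kernel intertwines the two up to operators of finite rank.

In Section \ref{section4}, we show that finitely many linear relations among vectors of the unitary representation force all the others (Theorem \ref{rigid}). The finite rank errors form a cocycle. Finitely many relations suffice to transport it to any other representation and to make its cup square vanish there. The Fuchsian structure makes the cup square definite, so the transported cocycle is a coboundary, and the vector that cobounds it is an intertwiner. In Section \ref{section5}, we derive the main theorem.

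In Section \ref{section6}, we show that a compact 3-manifold group or a right-angled Artin group is norm attaining if and only if it can be built from the trivial group by free products, direct products with $\Z$ and finite-index extensions (Theorem \ref{classification}). A hyperbolic Coxeter group is norm attaining if and only if it is virtually free, and a positive answer to Gromov's surface subgroup question would extend this to all hyperbolic groups (Corollary \ref{hyperbolic}).

Our main tools are classical. The definiteness we use is an instance of the theory of representations attaining equality in the Milnor--Wood inequality (see \cite{BIW}), and the form in Lemma \ref{meyer} is the one behind Meyer's signature cocycle \cite{Me}. Cauchy kernels with finite rank commutators are familiar from the theory of integrable operators \cite{IIKS}. We prove the versions that we need.

\section{Preliminaries}\label{section2}

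\subsection{Norm Attaining Groups}

Groups are countable, and representations are unitary unless we say otherwise. For $x\in\C G$, we write $\|x\|$ for its norm in the full $C^*$-algebra $C^*(G)$.

\begin{lemma}\label{system} Let $G$ be a group.
\begin{enumerate}
\item[(i)] If $G$ is norm attaining, then so is each of its subgroups.
\item[(ii)] Let $y_1,\ldots,y_l\in\C G$, and suppose that the system
$$\sigma(y_1)\zeta=\ldots=\sigma(y_l)\zeta=0$$
has a nonzero solution in some representation $\sigma$. Put $p=\sum y_i^*y_i$ and $x=c-p$, where $c>\|p\|$. Then $x\geq 0$, and a unit vector $\zeta$ in a representation $\sigma$ satisfies $\langle\sigma(x)\zeta,\zeta\rangle=\|x\|$ if and only if it solves the system. In particular, if no finite-dimensional representation has a nonzero solution, then $G$ is not norm attaining.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), recall that $C^*(H)\subseteq C^*(G)$ when $H\leq G$, and restrict representations to $H$. For (ii), note that $\|x\|=c$ and $\langle\sigma(x)\zeta,\zeta\rangle=c-\sum\|\sigma(y_i)\zeta\|^2$.
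\end{proof}

Let $H\leq G$ have finite index, and let $(\sigma,\cK)$ be a representation of $H$. We realize the induced representation $\tilde\sigma$ on the space $\tilde\cK$ of functions $k:G\to\cK$ with $k(\delta\gamma)=\sigma(\delta)k(\gamma)$ for $\delta\in H$. The action is $(\tilde\sigma(\gamma)k)(t)=k(t\gamma)$, and $\|k\|^2$ is the average of $\|k(t)\|^2$ over a transversal for $H\backslash G$.

\subsection{Elliptic Functions and a Cauchy Kernel}

The unit disc with the segment $[\frac1{100},\frac1{50}]$ removed is doubly connected. Hence, for some $h>0$, there is a conformal map $\lambda$ of $\{0<\im u<h\}/\Z$ onto it. We can arrange that the boundary circles
$$\T_0=\R/\Z \qquad\text{and}\qquad \T_1=(\R+ih)/\Z$$
correspond to the unit circle $\T$ and to the segment, respectively. For a meromorphic matrix function $F$, write $F^\star(u)=F(\bar u)^*$. By Schwarz reflection in both circles, $\lambda$ extends meromorphically to $\C$, and
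$$\lambda(u+1)=\lambda(u),\qquad \lambda^\star=\lambda^{-1},\qquad \lambda(u+2ih)=\lambda(u)^{-1}.$$
It maps $\T_0$ homeomorphically onto $\T$, and it has degree $2$ as an elliptic function with periods $1$ and $4ih$. All meromorphic functions below have period $1$, apart from the theta function $\vartheta$.

Let $J=\operatorname{diag}(1,-1)$. Denote by $\cU_\pm$ the set of meromorphic $F:\C\to\mathbb{M}_2$ with no poles on $\T_0\cup\T_1$ such that
$$F^\star F=1\qquad\text{and}\qquad F(u+2ih)=\pm JF(u)J.$$
Then $\cU_+\cup\cU_-$ is a group, the sign is a homomorphism, and both sets are invariant under real translations. Each $F\in\cU_\pm$ is unitary on $\T_0$. Since $\tau=\bar\tau+2ih$ for $\tau\in\T_1$, we also have
\begin{equation}\label{krein}
F(\tau)^*JF(\tau)=F(\tau)JF(\tau)^*=\pm J\qquad(\tau\in\T_1).
\end{equation}

We will use the spaces
$$\cE=C(\T_0,\C^2),\qquad \cH=L^2(\T_0,\C^2),\qquad \cH'=L^2(\T_1,\C^2).$$
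Let $M$ be the space of meromorphic $f:\C\to\C^2$ without real poles such that $f(u+2ih)=iJf(u)$. Define $M'$ in the same way, with $-iJ$ in place of $iJ$. By restriction, $M$ and $M'$ are subspaces of $\cE\subset\cH$, and $M\cap M'=0$. Both are invariant under $\cU_+$ and under real translations. An element of $M$ without poles is bounded, hence constant, hence zero. So a bound on the poles defines a finite-dimensional subspace of $M$.

Let $\vartheta$ be the odd Jacobi theta function with simple zeros at $\Z+2ih\Z$. It satisfies $\vartheta(z+1)=-\vartheta(z)$ and $\vartheta(z+2ih)=-e^{2\pi h-2\pi iz}\vartheta(z)$. Put
$$S(z)=\frac{\vartheta'(0)}{\vartheta(z)}\operatorname{diag}\left(\frac{\vartheta(z-\frac14)}{\vartheta(-\frac14)},\ \frac{\vartheta(z+\frac14)}{\vartheta(\frac14)}\right).$$
Then $S(z+1)=S(z)$ and $S(z+2ih)=iJS(z)$. The poles of $S$ are simple and lie at $\Z+2ih\Z$, and the residue at $0$ is the identity. Define a bounded operator $K:\cH'\to\cE$, commuting with real translations, by
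$$(K\phi)(u)=\int_{\T_1}S(u-\tau)\phi(\tau)\,d\tau.$$
When we take adjoints, we regard maps into $\cE$ as maps into $\cH$.

\begin{lemma}\label{kernel}
The range of $K$ is dense in $\cE$. For each $F\in\cU_+$, the operator $D=FKF^{-1}-K$ has finite rank, its range lies in $M$, and the range of $KJD^*$ lies in $M\oplus M'$.
\end{lemma}

\begin{proof}
Let $\phi$ be meromorphic with no poles on $\T_0\cup\T_1$, and suppose that $\phi(\tau+2ih)=\nu J\phi(\tau)$ for a scalar $\nu\neq 0$. For real $u$, the function $S(u-\tau)\phi(\tau)$ is multiplied by $-i\nu$ under $\tau\mapsto\tau+2ih$. The residue theorem on $\{|\im\tau|\leq h\}/\Z$ gives
\begin{equation}\label{residue}
\Big(\frac i\nu-1\Big)(K\phi)(u)=2\pi i\Big(-\phi(u)+\sum_p\Res_{\tau=p}S(u-\tau)\phi(\tau)\Big),
\end{equation}
where $p$ runs over the poles of $\phi$ in this region. If $\phi$ is $e^{2\pi in\tau}$ times a standard basis vector, then $\nu$ is real and there are no poles. So the range of $K$ contains all trigonometric polynomials. If $\phi\in M'$, then $\nu=-i$, and the sum in (\ref{residue}) belongs to $M$. So in this case $K\phi\in M\oplus M'$.

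The integral kernel of $D$ is
$$D(u,\tau)=F(u)S(u-\tau)F(\tau)^{-1}-S(u-\tau).$$
The singularities along $u-\tau\in\Z+2ih\Z$ cancel. Thus, as functions of $u$, its columns belong to the finite-dimensional subspace of $M$ in which the poles are bounded by those of $F$. If $(f_k)$ is a basis of this subspace, then
$$D(u,\tau)=\sum_k f_k(u)\psi_k(\tau),$$
where each $\psi_k$ is a linear combination of rows of $D(u_j,\cdot)$ for finitely many real $u_j$. In particular, $\psi_k$ is meromorphic, has no poles on $\T_0\cup\T_1$, and satisfies $\psi_k(\tau+2ih)=-i\psi_k(\tau)J$. The range of $JD^*$ is contained in the span of the functions $J\psi_k(\tau)^*$ on $\T_1$. These are the restrictions of $\phi_k(\tau)=J\psi_k(\bar\tau+2ih)^*$. Since
$$\phi_k(\tau+2ih)=J\psi_k(\bar\tau)^*=-iJ\phi_k(\tau),$$
we have $\phi_k\in M'$, and the first paragraph applies.
\end{proof}

\subsection{A Central Extension}

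Let $\cL$ be a Hilbert space with a bounded Hermitian form $\form{\cdot}{\cdot}$, possibly indefinite. Consider the triples $(T,\eta,s)$, where $T$ is a bounded invertible operator preserving the form, $\eta\in\cL$ and $s\in\R$. They form a group $\mathcal{G}(\cL)$ under
$$(T,\eta,s)(T',\eta',s')=\big(TT',\ \eta+T\eta',\ s+s'+\im\form{\eta}{T\eta'}\big),$$
and this group acts on $\cL$ by $(T,\eta,s)\cdot w=Tw+\eta$. Suppose that $z=(T,\eta,s)$ and that $1-T$ is invertible. Then $w=(1-T)^{-1}\eta$ is the unique fixed point of $z$, and
$$z=(1,w,0)\,(T,0,\ell(z))\,(1,w,0)^{-1},\qquad\text{where}\quad \ell(z)=s-\im\form{(1-T)^{-1}\eta}{\eta}.$$
This normal form shows that $\ell$ is invariant under conjugation and that $\ell(z^{-1})=-\ell(z)$.

\begin{lemma}\label{meyer}
Let $z_j=(T_j,\eta_j,s_j)\in\mathcal{G}(\cL)$ for $j=1,2$, and suppose that $1-T_1$, $1-T_2$ and $1-T_1T_2$ are invertible. Let $w$ be the fixed point of $z_1z_2$, and let $\eta=z_2\cdot w-w$. Then
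$$\ell(z_1z_2)=\ell(z_1)+\ell(z_2)+\im\form{(1-T_1)^{-1}\eta+(1-T_2)^{-1}\eta}{\eta}.$$
\end{lemma}

\begin{proof}
After conjugating by a translation, we may assume $w=0$. Then $\eta_2=\eta$ and $\eta_1=-T_1\eta$, so $\ell(z_1z_2)=s_1+s_2$. Now substitute $s_j=\ell(z_j)+\im\form{(1-T_j)^{-1}\eta_j}{\eta_j}$, and use that $T_1$ preserves the form.
\end{proof}

\section{Two Representations of a Surface Group}\label{section3}

From now on, fix an irrational $\alpha\in\R$ and write
$$\Gamma=\Gamma_2=\langle a,b,a',b'\mid aba^{-1}b^{-1}=a'b'a'^{-1}b'^{-1}\rangle.$$
Consider the orthogonal projections
$$P_\pm=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},\qquad Q_\pm=\frac12\begin{pmatrix}1&\mp i\\ \pm i&1\end{pmatrix},$$
let $\mu=(2\lambda+1)/(\lambda+2)$, and define
$$A=\lambda P_++\lambda^{-1}P_-,\qquad B=\mu Q_++\mu^{-1}Q_-.$$
We have $\mu^\star=\mu^{-1}$ and $\mu(u+2ih)=\mu(u)^{-1}$. Since $JP_\pm J=P_\mp$ and $JQ_\pm J=Q_\mp$, it follows that $A,B\in\cU_+$. The functions
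$$C_1=A,\qquad C_2(u)=B(u)A(u+\alpha)^{-1}B(u)^{-1},\qquad C_3=C_1C_2$$
also lie in $\cU_+$, and they have determinant $1$.

The first lemma expresses that $C_1(\tau)$ and $C_2(\tau)$ are the boundary holonomies of a hyperbolic pair of pants when $\tau\in\T_1$. What matters is that the estimate survives twisting by arbitrary unitaries.

\begin{lemma}\label{positive}
Let $\tau\in\T_1$, and let $v_1,v_2$ be unitaries on a Hilbert space $\cK$. On the space of Hilbert--Schmidt operators $\eta:\C^2\to\cK$, put
$$\form{\eta}{\eta'}=\Tr(\eta J\eta'^*)\qquad\text{and}\qquad T_j\eta=v_j\eta\, C_j(\tau)^{-1}.$$
Then $1-T_1$, $1-T_2$ and $1-T_1T_2$ are invertible, with inverses bounded independently of $\tau$, $v_1$ and $v_2$. Moreover,
$$\im\form{(1-T_1)^{-1}\eta+(1-T_2)^{-1}\eta}{\eta}\geq\tfrac14\|\eta\|_2^2.$$
\end{lemma}

\begin{proof}
We evaluate all functions at $\tau$ and write $\lambda'=\lambda(\tau+\alpha)$. Thus $0<\lambda,\lambda'\leq\frac1{50}$ and $0.5\leq\mu\leq 0.52$. We have
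\begin{align*}
(1-T_1)^{-1}\eta&=(1-\lambda^{-1}v_1)^{-1}\eta P_++(1-\lambda v_1)^{-1}\eta P_-,\\
(1-T_2)^{-1}\eta&=\big((1-\lambda'v_2)^{-1}\eta BP_++(1-\lambda'^{-1}v_2)^{-1}\eta BP_-\big)B^{-1}.
\end{align*}
For any unitary $v$, both $(1-\lambda^{-1}v)^{-1}$ and $(1-\lambda v)^{-1}-1$ have norm at most $\frac1{49}$, and likewise for $\lambda'$. Since $\|B\|\|B^{-1}\|\leq 4$, the sum of the two displayed expressions is within $\frac5{49}\|\eta\|_2$ of $\eta(P_-+BP_+B^{-1})$.

Let $Z=P_+-P_-$. Then $ZB^{-1}=BZ$ and $ZJ=-i(Q_+-Q_-)$. Hence
$$(P_-+BP_+B^{-1})J=J+\tfrac12(B^2-1)ZJ=J+\tfrac i2\big((1-\mu^2)Q_++(\mu^{-2}-1)Q_-\big).$$
The imaginary part of this matrix is at least $\frac12(1-\mu^2)>0.36$. Since $0.36-\frac5{49}>\frac14$, the inequality follows.

Finally, let $Y=(1-T_1)^{-1}+(1-T_2)^{-1}-1$. By the inequality, the operator $\eta\mapsto(Y\eta)J$ has imaginary part at least $\frac14$. So $Y$ is invertible with $\|Y^{-1}\|\leq 4$, and $1-T_1T_2=(1-T_1)Y(1-T_2)$.
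\end{proof}

Next we find a reflection in the third boundary component. We use a theorem of Witt \cite{Witt}: in the function field of a real algebraic curve, a function which is nonnegative at all real points where it is finite is a sum of two squares.

\begin{lemma}\label{reflection}
There exists $R\in\cU_-$ which commutes with $C_3$.
\end{lemma}

\begin{proof}
The elliptic functions $f$ with periods $1,2ih$ and $f^\star=f$ form the function field of a real curve, whose real locus is $\T_0\cup\T_1$. The trace $t$ of $C_3$ belongs to this field, and $4-t^2\geq 0$ on $\T_0$. By Lemma \ref{positive} with $\cK=\C$, the matrix $C_3(\tau)$ has no eigenvalue of modulus one for $\tau\in\T_1$. So $4-t^2<0$ on $\T_1$.

The function $s=i(\lambda-\lambda^{-1})$ satisfies $s^\star=s$ and $s(u+2ih)=-s(u)$. Its square is also nonnegative on $\T_0$ and negative on $\T_1$. By Witt's theorem, $(4-t^2)/s^2=f_1^2+f_2^2$ with $f_1,f_2$ in the field. Then $r=s(f_1+if_2)$ satisfies $r^\star r=4-t^2$ and $r(u+2ih)=-r(u)$. Define
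$$R=(C_3-C_3^{-1})/r.$$
Since $(C_3-C_3^{-1})^2=t^2-4$, we have $R^\star R=1$, and clearly $R(u+2ih)=-JR(u)J$. There are no poles on $\T_0$, because $R$ is unitary wherever it is finite there. There are none on $\T_1$, because there $|r|^2=-r^\star r=t^2-4>0$.
\end{proof}

Let $(Uf)(u)=f(u+\alpha)$. The commutator of $A$ and $BU$ is $C_3$. Therefore the formulas
$$a\mapsto A,\qquad b\mapsto BU,\qquad a'\mapsto RAR^{-1},\qquad b'\mapsto RBUR^{-1}$$
define a unitary representation $\rho$ of $\Gamma$ on $\cH$, and a non-unitary representation $\rho'$ of $\Gamma$ on $\cH'$. In both, each $\gamma\in\Gamma$ acts as $F_\gamma U^{n(\gamma)}$, with the same $F_\gamma\in\cU_+$ and $n(\gamma)\in\Z$. Hence $\rho$ preserves $\cE$, $M$ and $M'$, and $\rho'(\gamma)J\rho'(\gamma)^*=J$ by (\ref{krein}).

Let $N\leq\langle a,b\rangle$ be the subgroup generated by the elements $b^nab^{-n}$, $n\in\Z$. It acts by multiplication operators.

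\begin{lemma}\label{dense}
The $*$-algebra $\rho(\C N)$ is dense in $C(\T_0,\mathbb{M}_2)$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be its closure, and let $X=\lambda+\lambda^{-1}$. Then $\mathcal{B}$ contains the scalar functions $\rho(b^n(a+a^{-1})b^{-n})=X(\cdot+n\alpha)$. They separate the points of $\T_0$, since $\alpha$ is irrational and $X$ attains its maximum on $\T_0$ exactly once. Thus $C(\T_0)\subseteq\mathcal{B}$.

The set of $u\in\T_0$ at which the values of $\mathcal{B}$ fill $\mathbb{M}_2$ is open and invariant under translation by $\alpha$. It is nonempty, since the unitaries $C_1(u)$ and $C_2(u)$ commute only if one of $\lambda(u)^2$, $\lambda(u+\alpha)^2$ and $\mu(u)^4$ equals $1$. So it is all of $\T_0$, and a partition of unity finishes the proof.
\end{proof}

Let $\xi_0\in M$ be the first column of $S(u-ih)$. It has no zeros on $\T_0$. By a {\it denominator} we mean an element $d=q(a)q(a^{-1})\in\C\langle a\rangle$, where $q$ is a polynomial without zeros on $\T$. A denominator is invertible in every representation. The operator $\rho(d)$ is multiplication by the scalar function $q(\lambda)q(\lambda^{-1})$, so it is bijective on $M$ and commutes with $\rho(N)$.

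\begin{lemma}\label{basis}
There are $m_1,m_2\in\rho(\C N)\xi_0$ such that
$$C(\T)\oplus C(\T)\to\cE,\qquad(\varphi_1,\varphi_2)\mapsto\varphi_1(A)m_1+\varphi_2(A)m_2$$
is an isomorphism of Banach spaces. For each finite-dimensional $V\subset M$, there is a denominator $d$ with
$$\rho(d)V\subseteq\rho(\C\langle a\rangle)m_1+\rho(\C\langle a\rangle)m_2.$$
\end{lemma}

\begin{proof}
The map is an isomorphism when $m_1,m_2$ are the constant functions $e_\pm=(1,\pm1)/\sqrt2$, because $\lambda:\T_0\to\T$ is a homeomorphism. It remains one for all nearby pairs in $\cE$, and $\rho(\C N)\xi_0$ is dense in $\cE$ by Lemma \ref{dense}.

For $f\in M$, let $f^+=\langle f,e_+\rangle$. Then $f^+(u+2ih)=i\langle f(u),e_-\rangle$. Thus $f^+$ determines $f$, and $f^+(u+4ih)=-f^+(u)$. Also $(Af)^+=\lambda f^+$. The quotients $f^+/m_1^+$ lie in the field of elliptic functions with periods $1$ and $4ih$, which has degree $2$ over $\C(\lambda)$. So $f$, $m_1$ and $m_2$ satisfy a nontrivial linear relation whose coefficients are polynomials in $A$. It follows that the coordinates $\varphi_1,\varphi_2$ of $f$ are rational functions. Being continuous, they have no poles on $\T$. Take for $q$ the least common denominator of the coordinates of a basis of $V$.
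\end{proof}

\section{A Rigidity Theorem}\label{section4}

Let $(\sigma,\cK)$ be a representation of a subgroup of $\Gamma$, let $W$ be a finite subset of that subgroup, and let $V\subset M$ be a finite-dimensional subspace. We call a linear map $j$ from $M$ or $\cE$ to $\cK$ a {\it $(W,V)$-intertwiner} if
$$j\rho(\gamma)f=\sigma(\gamma)jf\qquad\text{for all }\gamma\in W,\ f\in V.$$
The following proposition is the key step.

\begin{proposition}\label{key}
There are a finite set $W\subset\Gamma$ and a finite-dimensional $V\subset M$ with the following property. Let $(\sigma,\cK)$ be a representation of $\Gamma$, and let $\iota:\cE\to\cK$ be a bounded $(W,V)$-intertwiner with $\iota\rho(a)=\sigma(a)\iota$. Then $\iota\rho(\gamma)=\sigma(\gamma)\iota$ for all $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
For an operator $D:\cH'\to\cH$, write $\gamma\cdot D=\rho(\gamma)D\rho'(\gamma)^{-1}$. Define
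$$\beta(\gamma)=\gamma\cdot K-K=F_\gamma KF_\gamma^{-1}-K\qquad\text{and}\qquad\Phi(\gamma)=KJ\beta(\gamma)^*.$$
By Lemma \ref{kernel}, these operators have finite rank, with ranges in $M$ and in $M\oplus M'$, respectively. We have $\beta(\gamma\delta)=\beta(\gamma)+\gamma\cdot\beta(\delta)$. Since $\rho'$ preserves $J$, it follows that
\begin{equation}\label{cup}
\beta(\gamma)J(\gamma\cdot\beta(\delta))^*=\rho(\gamma)\Phi(\delta)\rho(\gamma)^*-\Phi(\gamma\delta)+\Phi(\gamma).
\end{equation}
Let $W$ consist of the generators, their inverses, and the initial subwords of $aba^{-1}b^{-1}$ and $a'b'a'^{-1}b'^{-1}$. Choose $V$ so that, for each $\delta\in W$, the range of $\beta(\delta)$ lies in $V$ and the range of $\Phi(\delta)$ lies in $V\oplus M'$. Now let $\sigma$ and $\iota$ be as in the statement.

We first transport $\beta$ to $\sigma$. Let $\cL$ be the space of Hilbert--Schmidt operators $\cH'\to\cK$, with the form $\form{\eta}{\eta'}=\Tr(\eta J\eta'^*)$. The operators
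$$T_\gamma\eta=\sigma(\gamma)\eta\rho'(\gamma)^{-1}$$
preserve this form. For $\gamma,\delta\in W$ we have $\iota(\gamma\cdot\beta(\delta))=T_\gamma\iota\beta(\delta)$, and so
\begin{equation}\label{cocycle}
\iota\beta(\gamma\delta)=\iota\beta(\gamma)+T_\gamma\iota\beta(\delta).
\end{equation}
Identify the finite rank operators on $\cH$ with the algebraic tensor product $\cH\otimes\overline{\cH}$. Define a linear functional $\Psi$ on $(M\oplus M')\otimes\overline M$ by
$$\Psi((f+f')\otimes\bar k)=\langle\iota f,\iota k\rangle\qquad(f,k\in M,\ f'\in M'),$$
and put $t(\gamma)=\Psi(\Phi(\gamma))$. Let $\gamma,\delta\in W$. We have $\Phi(\delta)\in(V\oplus M')\otimes\overline V$. Since $\rho(\gamma)$ preserves $M$ and $M'$, and $\sigma(\gamma)$ is unitary, we get $\Psi(\rho(\gamma)\Phi(\delta)\rho(\gamma)^*)=t(\delta)$. Applying $\Psi$ to (\ref{cup}) therefore gives
\begin{equation}\label{split}
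\form{\iota\beta(\gamma)}{T_\gamma\iota\beta(\delta)}=t(\gamma)+t(\delta)-t(\gamma\delta).
\end{equation}
By (\ref{cocycle}) and (\ref{split}), the elements
$$\hat\gamma=\big(T_\gamma,\ \iota\beta(\gamma),\ -\im t(\gamma)\big)\in\mathcal{G}(\cL)$$
satisfy $\hat\gamma\hat\delta=\widehat{\gamma\delta}$ for $\gamma,\delta\in W$. In particular, the surface relation holds in $\mathcal{G}(\cL)$:
$$z:=\hat a\,\hat b\,\hat a^{-1}\hat b^{-1}=\hat a'\,\hat b'\,\hat a'^{-1}\hat b'^{-1}.$$

Next we compute $\ell(z)$ in two ways. Through their integral kernels, elements of $\cL$ are $L^2$ functions on $\T_1$ with values in the Hilbert--Schmidt operators $\C^2\to\cK$. The operators $T_a$ and $T_{ba^{-1}b^{-1}}$ then act pointwise as in Lemma \ref{positive}, with $v_1=\sigma(a)$ and $v_2=\sigma(ba^{-1}b^{-1})$. So Lemma \ref{meyer} applies to $z_1=\hat a$ and $z_2=\hat b\hat a^{-1}\hat b^{-1}$. Let $w$ be the unique fixed point of $z$. Since $\ell(z_1)+\ell(z_2)=0$, we obtain
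$$\ell(z)\geq\tfrac14\|\eta\|_2^2,\qquad\text{where}\quad\eta=\hat b\hat a^{-1}\hat b^{-1}\cdot w-w.$$
Right multiplication by $R$ is an invertible operator on $\cL$, and by (\ref{krein}) it changes the sign of the form. It conjugates $T_{a'}$ and $T_{b'a'^{-1}b'^{-1}}$ to the operators of Lemma \ref{positive} with $v_1=\sigma(a')$ and $v_2=\sigma(b'a'^{-1}b'^{-1})$. Hence
$$\ell(z)\leq-\tfrac14\|\eta'R\|_2^2,\qquad\text{where}\quad\eta'=\hat b'\hat a'^{-1}\hat b'^{-1}\cdot w-w.$$
We conclude that $\eta=\eta'=0$. Thus $w$ is fixed by $z_2$ and by $z=z_1z_2$, so $\hat a$ fixes both $w$ and $\hat b^{-1}\cdot w$. As $\hat a$ has only one fixed point, $\hat b$ fixes $w$. In the same way, so do $\hat a'$ and $\hat b'$.

It remains to identify $w$. The operator $\iota K$ has a continuous kernel, so it belongs to $\cL$. Since $\iota$ intertwines $a$, we have $\iota\beta(a)=T_a\iota K-\iota K$. This says that $\hat a$ fixes $-\iota K$, so $w=-\iota K$. For each of the four generators $\gamma$, we therefore have $\iota\beta(\gamma)=T_\gamma\iota K-\iota K$, that is,
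$$\iota\rho(\gamma)K=\sigma(\gamma)\iota K.$$
The range of $K$ is dense in $\cE$, and the proposition follows.
\end{proof}

We now remove the assumptions on $\iota$ that involve infinitely many vectors, and at the same time we pass to subgroups of finite index.

\begin{theorem}\label{rigid}
Let $\Gamma_0\leq\Gamma$ have finite index. There are a finite set $W_0\subset\Gamma_0$ and a finite-dimensional $V_0\subset M$ with the following property. For each representation $(\sigma,\cK)$ of $\Gamma_0$ and each $(W_0,V_0)$-intertwiner $j:M\to\cK$, there is a bounded $\iota:\cE\to\cK$ such that $\iota\xi_0=j\xi_0$ and $\iota\rho(\gamma)=\sigma(\gamma)\iota$ for all $\gamma\in\Gamma_0$.
\end{theorem}

\begin{proof}
First suppose that $\Gamma_0=\Gamma$. Take $W$ and $V$ from Proposition \ref{key}, and let
$$V'=\C\xi_0+V+\sum_{\gamma\in W}\rho(\gamma)V.$$
By Lemma \ref{basis}, there is a denominator $d$ such that each $f\in V'$ satisfies $\rho(d)f=\rho(p_1)m_1+\rho(p_2)m_2$, where $p_1,p_2\in\C\langle a\rangle$ depend linearly on $f$. Let $W_1$ be a finite set containing $W$ and the supports of $d$ and of all these $p_i$. Let $V_1=V'+\C m_1+\C m_2$. Given a $(W_1,V_1)$-intertwiner $j$, define
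$$\iota\big(\varphi_1(A)m_1+\varphi_2(A)m_2\big)=\varphi_1(\sigma(a))jm_1+\varphi_2(\sigma(a))jm_2.$$
This map is bounded on $\cE$ and intertwines $a$. For $f\in V'$,
$$\sigma(d)jf=j\rho(d)f=\sigma(p_1)jm_1+\sigma(p_2)jm_2=\iota\rho(d)f=\sigma(d)\iota f.$$
Since $\sigma(d)$ is invertible, $\iota=j$ on $V'$. So $\iota\xi_0=j\xi_0$, and Proposition \ref{key} applies to $\iota$.

In general, let $\mathcal{T}\ni 1$ be a transversal for $\Gamma_0\backslash\Gamma$, and put
$$W_0=\Gamma_0\cap\mathcal{T}W_1\mathcal{T}^{-1},\qquad V_0=\sum_{t\in\mathcal{T}}\rho(t)V_1.$$
Given a $(W_0,V_0)$-intertwiner $j$, define $\tilde j:M\to\tilde\cK$ by $(\tilde jf)(t)=j\rho(t)f$ for $t\in\mathcal{T}$. Let $f\in V_1$, $\gamma\in W_1$ and $t\in\mathcal{T}$, and write $t\gamma=\delta t'$ with $\delta\in W_0$ and $t'\in\mathcal{T}$. Then
$$(\tilde\sigma(\gamma)\tilde jf)(t)=\sigma(\delta)j\rho(t')f=j\rho(t\gamma)f=(\tilde j\rho(\gamma)f)(t).$$
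So $\tilde j$ is a $(W_1,V_1)$-intertwiner, and the first case gives a map $\tilde\iota:\cE\to\tilde\cK$. Take $\iota f=(\tilde\iota f)(1)$.
\end{proof}

\section{Elements Attaining Their Norm at a Unique State}\label{section5}

The irrationality of $\alpha$ allows us to describe all intertwiners.

\begin{lemma}\label{isometry}
Let $(\sigma,\cK)$ be a representation of $\langle a,b\rangle$, and let $\iota:\cE\to\cK$ be a bounded map intertwining $\rho|_{\langle a,b\rangle}$ with $\sigma$. Then $\iota$ is a scalar multiple of an isometry for the norm of $\cH$.
\end{lemma}

\begin{proof}
For $f,k\in\cE$ and $F\in\rho(\C N)$, we have $\langle\iota Ff,\iota k\rangle=\langle\iota f,\iota F^*k\rangle$. By Lemma \ref{dense}, this holds for all $F\in C(\T_0,\mathbb{M}_2)$. Let $e$ be a constant unit vector. Writing $f=(fe^*)e$ and $k=(ke^*)e$, we obtain
$$\langle\iota f,\iota k\rangle=\langle\iota((k^*f)e),\iota e\rangle=\int_{\T_0}k(u)^*f(u)\,d\nu(u),$$
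where $\nu$ is the measure representing the positive functional $\varphi\mapsto\langle\iota(\varphi e),\iota e\rangle$ on $C(\T_0)$. The left side does not change if we apply $\rho(b)=BU$ to $f$ and $k$. So $\nu$ is invariant under translation by $\alpha$, and hence it is a multiple of Lebesgue measure.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $g\geq 2$, and let $\alpha$ be irrational. There is a positive element $x\in\C\Gamma_g$ such that:
\begin{enumerate}
\item[(i)] Exactly one state $\varphi$ on $C^*(\Gamma_g)$ satisfies $\varphi(x)=\|x\|$.
\item[(ii)] The GNS representation of $\varphi$ is irreducible, and its image is isomorphic to $\mathbb{M}_2(A_\alpha)$.
\item[(iii)] $\|\sigma(x)\|<\|x\|$ for every finite-dimensional representation $\sigma$ of $\Gamma_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
We identify $\Gamma_g$ with the kernel of the homomorphism $\Gamma\to\Z/(g-1)\Z$ which sends $a'$ to $1$ and the other generators to $0$. It contains $a$ and $b$. By Lemma \ref{dense}, the $C^*$-algebra $\rho(C^*(\Gamma_g))$ is generated by $C(\T_0,\mathbb{M}_2)$ and $U$. It acts irreducibly on $\cH$ because the rotation is ergodic, and it is isomorphic to $\mathbb{M}_2(A_\alpha)$ because the latter is simple.

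Take $W_0$ and $V_0$ from Theorem \ref{rigid} for $\Gamma_0=\Gamma_g$. By Lemma \ref{basis}, there is a denominator $d$ with $\rho(d)V_0\subseteq\rho(\C N)\xi_0$. Put $\xi=\rho(d)^{-1}\xi_0\in M$. Since $\rho(d)$ commutes with $\rho(N)$, there are $q_1,\ldots,q_k\in\C N$ such that the vectors $\rho(q_i)\xi$ span $V_0$. Let $Y\subset\C\Gamma_g$ be the span of $d$, the $q_i$, and the $\gamma q_i$ with $\gamma\in W_0$. Choose $y_1,\ldots,y_l$ spanning
$$\{y\in Y:\rho(y)\xi=0\},$$
and let $x$ be the element that Lemma \ref{system} associates with them. The state $\varphi$ given by the unit vector $\xi/\|\xi\|$ in $\rho$ satisfies $\varphi(x)=\|x\|$, and (ii) holds for it.

Now let $\zeta$ be a unit vector in any representation $(\sigma,\cK)$ of $\Gamma_g$ with $\langle\sigma(x)\zeta,\zeta\rangle=\|x\|$. Then $\sigma(y_i)\zeta=0$ for all $i$. So the rule $\rho(y)\xi\mapsto\sigma(y)\zeta$, for $y\in Y$, is well defined. Extend it in any way to a linear map $j:M\to\cK$. By the choice of $Y$, this is a $(W_0,V_0)$-intertwiner with $j\xi_0=\sigma(d)\zeta$. Theorem \ref{rigid} gives a bounded $\Gamma_g$-intertwiner $\iota:\cE\to\cK$ with
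$$\sigma(d)\iota\xi=\iota\xi_0=\sigma(d)\zeta,$$
and hence $\iota\xi=\zeta$. By Lemma \ref{isometry}, $\iota$ is a nonzero multiple of an isometry. Therefore the state defined by $\zeta$ is $\varphi$, which proves (i). It also follows that $\sigma$ contains $\rho|_{\Gamma_g}$, so $\cK$ is infinite-dimensional. This proves (iii).
\end{proof}

\begin{corollary}\label{surface}
A group which contains the fundamental group of a closed hyperbolic surface is not norm attaining. In particular, no cocompact Fuchsian group is norm attaining.
\end{corollary}

\begin{proof}
Such a group contains some $\Gamma_g$ with $g\geq 2$. Apply Lemma \ref{system} (i).
\end{proof}

\begin{remark}
Following \cite{CS}, let $\|x\|_{\mathbb{M}_n}$ be the supremum of $\|\sigma(x)\|$ over the representations of dimension at most $n$. By compactness it is attained. For the element of Theorem \ref{main}, the sequence $(\|x\|_{\mathbb{M}_n})$ thus stays strictly below $\|x\|$, and it converges to $\|x\|$ by \cite{LS}. So the dimension bounds of \cite{FNT} and \cite{CS} for free groups have no counterpart covering all of $\C\Gamma_g$. Our construction uses complex coefficients, and we have not determined whether $x$ can be taken in $\Z\Gamma_g$.
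\end{remark}

\begin{remark}
Corollary \ref{surface} applies to the reflection group of a right-angled hyperbolic pentagon. Its representations are the cycles of five self-adjoint unitaries in which neighbours commute, which is the setting of \cite{KCBS}. So there is a noncommutative polynomial in five such observables whose maximal expectation is approached, but not reached, in finite dimensions.
\end{remark}

\section{A Characterization of Norm Attaining Groups}\label{section6}

Let $\mathcal{D}$ be the smallest class of groups which contains the trivial group and is closed under free products of two groups, direct products with $\Z$, and passing to overgroups of finite index. It contains all finitely generated virtually free and virtually abelian groups. The treatment of free products below follows the ideas of \cite{C}, \cite{EL} and \cite{FNT}.

\begin{proposition}\label{classD}
Every group in $\mathcal{D}$ is norm attaining.
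\end{proposition}

\begin{proof}
We prove the following stronger property. For each representation $(\pi,\cH)$ of $G$, finite set $W\subset G$ and vectors $\xi_1,\ldots,\xi_k\in\cH$, there are a finite-dimensional representation $\sigma$ and vectors $\zeta_1,\ldots,\zeta_k$ with
\begin{equation}\label{interpolation}
\langle\sigma(\gamma)\zeta_i,\zeta_j\rangle=\langle\pi(\gamma)\xi_i,\xi_j\rangle\qquad(\gamma\in W,\ 1\leq i,j\leq k).
\end{equation}
Applied to a state taking the value $\|x\|^2$ at $x^*x$, this gives the proposition. The trivial group has the property, and we check that each operation preserves it.

Let $G=G_1*G_2$. Let $V$ be spanned by the vectors $\pi(\delta)\xi_j$, where $\delta$ is $1$ or a terminal segment of the normal form of an element of $W$. Let $W_i\subset G_i$ consist of $1$ and the syllables of these normal forms that lie in $G_i$. Applying the property to a basis of $V$, we get a representation $\sigma_i$ of $G_i$ on a finite-dimensional space $\cK_i\supseteq V$ such that $\sigma_i(\gamma)$ and $\pi(\gamma)$ have the same compression to $V$ for $\gamma\in W_i$. In particular, they agree on each $v\in V$ with $\pi(\gamma)v\in V$. After adding trivial summands, we can identify $\cK_1$ with $\cK_2$ by a unitary fixing $V$. Then $\sigma_1*\sigma_2$ satisfies (\ref{interpolation}) with $\zeta_j=\xi_j$.

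Let $G=H\times\Z$. We may assume that $\cH$ is separable, and disintegrate $\pi$ into representations in which $\Z$ acts by scalars. The arrays of numbers on the left of (\ref{interpolation}) form a convex cone in a finite-dimensional space. By the property for $H$, the array on the right is the integral of a function with values in this cone. In finite dimensions such an integral lies in the cone, whether or not the cone is closed.

Finally, let $H\leq G$ have finite index, with transversal $\mathcal{T}$. Then
$$\langle\pi(\gamma)\xi_i,\xi_j\rangle=\frac1{|\mathcal{T}|}\sum_{t\in\mathcal{T}}\langle\pi(\delta_t)\pi(t')\xi_i,\pi(t)\xi_j\rangle,$$
where $t\gamma=\delta_tt'$ with $\delta_t\in H$ and $t'\in\mathcal{T}$. Apply the property for $H$ to the vectors $\pi(t)\xi_i$ and the set $H\cap\mathcal{T}W\mathcal{T}^{-1}$, and induce the resulting representation to $G$.
\end{proof}

Besides Corollary \ref{surface}, we need two elementary obstructions. Write $P_4$ and $C_4$ for the path and the cycle with four vertices.

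\begin{lemma}\label{obstructions}
The following groups are not norm attaining.
\begin{enumerate}
\item[(i)] The right-angled Artin groups of $P_4$ and $C_4$.
\item[(ii)] Any group with an element $z$ of infinite order whose eigenvalues in finite-dimensional representations are all roots of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\omega\in\T$ of infinite order. For (ii), apply Lemma \ref{system} to $z-\omega$. This element has a kernel in the representation induced from the character $z\mapsto\omega$ of $\langle z\rangle$.

For (i), call the vertices $a,b,c,d$, in order, and consider the system
$$(c-b)\zeta=0,\qquad(c-\omega b)a\zeta=0,\qquad(da-1)\zeta=0.$$
Both groups act on $\ell^2(\Z)\otimes L^2(\T)$. Here $a$, $b$, $c$ and $d$ send $e_n\otimes f(z)$ to
$$e_{n+1}\otimes f(z),\qquad e_n\otimes zf(z),\qquad e_n\otimes\omega^nzf(z),\qquad e_{n-1}\otimes f(\omega^{-1}z),$$
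respectively, and $e_0\otimes1$ is a solution. On the other hand, every solution satisfies
$$\langle b^n\zeta,\zeta\rangle=\langle c^n\zeta,\zeta\rangle=\langle c^nda\zeta,da\zeta\rangle=\langle c^na\zeta,a\zeta\rangle=\omega^n\langle b^n\zeta,\zeta\rangle.$$
So the vectors $b^n\zeta$ are pairwise orthogonal, and in finite dimensions $\zeta=0$.
\end{proof}

\begin{theorem}\label{classification}
Let $G$ be the fundamental group of a compact 3-manifold or the right-angled Artin group of a finite graph. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is norm attaining.
\item[(ii)] $G$ belongs to $\mathcal{D}$.
\end{enumerate}
A right-angled Artin group satisfies these conditions if and only if its graph has no induced $P_4$ or $C_4$.
\end{theorem}

\begin{proof}
By Proposition \ref{classD}, (ii) implies (i). Suppose that $G$ is norm attaining, and recall that its subgroups are then norm attaining as well.

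If $G$ is a right-angled Artin group, its graph has no induced $P_4$ or $C_4$ by Lemma \ref{obstructions}. A finite connected graph with this property has a vertex adjacent to all the others (see \cite{Dr}). By induction, the group of any finite graph without induced $P_4$ or $C_4$ lies in $\mathcal{D}$.

Now let $G$ be a compact 3-manifold group. We refer to \cite{AFW} for the standard facts used below. After passing to a subgroup of index at most two, $G$ is a free product of infinite cyclic groups and fundamental groups of compact orientable irreducible manifolds $X$ with incompressible boundary. It suffices to show that $\pi_1(X)\in\mathcal{D}$ for each such $X$ with infinite fundamental group.

By Corollary \ref{surface}, the boundary of $X$ is empty or consists of tori. The fundamental group of a finite-volume hyperbolic 3-manifold contains a closed hyperbolic surface group, by \cite{KM} in the closed case and \cite{CLR} in the cusped case. So the geometric decomposition of $X$ has no hyperbolic piece. The fundamental group of a graph manifold which is neither Seifert fibred nor a Sol manifold contains the right-angled Artin group of $P_4$ \cite{NW}. By geometrization, $X$ is therefore finitely covered either by a torus bundle with Anosov monodromy or by a circle bundle over an orientable surface $\Sigma$.

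In the first case, the characters of the fibre group $\Z^2$ that occur in a finite-dimensional representation are permuted by the monodromy. They are periodic points of an Anosov map, and so they have finite order. This is excluded by Lemma \ref{obstructions} (ii).

In the second case, if $\Sigma$ is a sphere or has boundary, the group of the bundle is cyclic or of the form $\mathbb{F}_n\times\Z$, and it lies in $\mathcal{D}$. Suppose that $\Sigma$ is closed of positive genus, and let $e$ be the Euler number. The fibre $z$ is central of infinite order, and $z^e$ is a product of commutators. If $e\neq0$, taking determinants on the eigenspaces of $z$ shows that Lemma \ref{obstructions} (ii) applies. So $e=0$ and the group is $\pi_1(\Sigma)\times\Z$. By Corollary \ref{surface}, $\Sigma$ is a torus, and $\Z^3\in\mathcal{D}$.
\end{proof}

In particular, the fundamental group of a closed prime 3-manifold is norm attaining only when it is virtually abelian, although all of these groups have RFD $C^*$-algebras \cite{FW}. We finish with hyperbolic groups. Gromov's question, whether every one-ended hyperbolic group contains a closed surface group, is discussed in \cite{Wil}.

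\begin{corollary}\label{hyperbolic}
Let $G$ be a hyperbolic group.
\begin{enumerate}
\item[(i)] If $G$ is a Coxeter group, then it is norm attaining if and only if it is virtually free.
\item[(ii)] If $G$ is one-ended, and is a limit group or the fundamental group of a graph of free groups with cyclic edge groups, then it is not norm attaining.
\item[(iii)] If Gromov's question has a positive answer, then $G$ is norm attaining if and only if it is virtually free.
\end{enumerate}
\end{corollary}

\begin{proof}
Virtually free groups are covered by Proposition \ref{classD}. A Coxeter group which is not virtually free contains an infinite closed surface group \cite{GLR}, and so do the groups in (ii) \cite{Wil}. Since $G$ does not contain $\Z^2$, the surface is hyperbolic, and Corollary \ref{surface} applies. For (iii), note that by accessibility a hyperbolic group which is not virtually free has a one-ended hyperbolic subgroup.
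\end{proof}

\end{document}
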